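\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\img}{\text{``}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Large cardinals, morasses and colourings]
{Large cardinals and gap-1 morasses via colourings of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Brooke-Taylor and Friedman that
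one can force the GCH together with morasses, indeed mangroves, at all
uncountable regular cardinals, while preserving every $n$-superstrong
($1\leq n\leq\omega$), hyperstrong and 1-extendible cardinal. Our
conditions are colourings of pairs of ordinals subject to two axioms. A
single substitution lemma yields the density, amalgamation and homogeneity
properties of the forcing, and the morass axioms are checked just once,
after the forcing is over. No preliminary forcing of the GCH is needed.
\end{abstract}

\maketitle

\section{Introduction}

Jensen's morasses are among the most intricate of the combinatorial
structures found in $L$, and so make a good test for Friedman's outer model
programme, which seeks $L$-like forcing extensions of universes with large
cardinals. Velleman \cite{Vell:MDF} gave a convenient axiomatisation of
morasses and a partial order for adding one. Friedman \cite{F:LCL} obtained
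morasses at all uncountable regular cardinals while preserving a chosen
$n$-superstrong or hyperstrong cardinal. Brooke-Taylor and Friedman
\cite{BF} then made the forcing homogeneous. They showed that every model
of ZFC has a class generic extension with the GCH and with mangroves
(morasses of a special kind) at all uncountable regular cardinals, in which
\emph{all} $n$-superstrong, hyperstrong and 1-extendible cardinals survive.

This article gives a simpler proof of that result, Theorem~\ref{Main}
below. The conditions of \cite{BF} are partial morasses, so the morass
axioms must be verified for each construction of a condition, and again for
the generic object. We force instead with colourings that we call
\emph{frames}. A directed union of frames is a frame, and all other
constructions come from one operation, substitution. A mangrove is read off
from the generic frame by an explicit formula. Moreover, the same iteration
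forces the GCH, and its forcing relation is locally definable for an
elementary reason. This removes the preparatory iteration of \cite{BF},
along with the predicates and the $L[A]$-stratification used there for
1-extendible cardinals. We include the lifting arguments that \cite{BF}
takes from \cite{F:LCL}, and quote only general facts about forcing and
elementary embeddings. The further results of \cite{BF}, on universal
morasses and on getting a mangrove from an arbitrary morass, are not
treated here.

Several ideas are borrowed. Obtaining homogeneity by exchanging the lower
parts of conditions is the central idea of \cite{BF}, and
Lemma~\ref{Reflect} adapts the reduction used in that paper's discussion of
complete embeddings. Using divisibility of ordinals to fill in levels is the
``bamboo construction'' of \cite{BF}, which derives from \cite{Vell:MDF}.
Frames are subadditive colourings in the sense of Todor\v{c}evi\'c
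\cite{Tod}, and are close to the colourings that Morgan \cite{Morgan}
associates with Velleman's simplified morasses \cite{Vell:SiM}; see also
\cite{Kosz}. The amalgamation in Lemma~\ref{Extend}(b) is the one familiar
from simplified morasses, although we make no use of Velleman's theorem
that these yield morasses. The general plan of the lifting arguments goes
back to Silver and to \cite{F:LCL}.

\section{Preliminaries: iterations and embeddings}\label{Prelim}

Let $j:V\to M$ be elementary with critical point $\ka$, and put
$j^\omega(\ka)=\sup_{n<\omega}j^n(\ka)$. Then $j$ witnesses that $\ka$ is
\emph{$n$-superstrong} if $V_{j^n(\ka)}\subseteq M$, and \emph{hyperstrong}
if $H_{j(\ka)^+}\subseteq M$. A cardinal $\ka$ is \emph{1-extendible} if it
is the critical point of an elementary embedding $H_{\ka^+}\to H_{\la^+}$.

A \emph{reverse Easton iteration} takes direct limits at inaccessibles and
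inverse limits at other limit stages. We ignore trivial final segments of
conditions. Our iteration $P$ will have the following form: stage $\al$ is
trivial unless $\al$ is regular and uncountable in $V[G_\al]$, in which case
it is an $\al$-directed-closed poset of size at most $(2^{<\al})^+$, defined
from $\al$ in $V[G_\al]$ by a fixed formula. These facts about such
iterations are standard; see \cite[\S2]{Bau}, \cite[Chapter~21]{Jech} and
\cite[Chapter~2]{F:FSCF}.

\begin{description}
\item[E.1] $|P_\al|$ is less than every inaccessible above $\al$. If $\mu$
is Mahlo, then $P_\mu$ is $\mu$-cc and is a definable subset of $V_\mu$.
\item[E.2] $P_\be$ factors as $P_\al*\dot P_{\al,\be}$, where $P_{\al,\be}$
is the iteration on $[\al,\be)$ with the same definition in $V[G_\al]$. It
is $\mu$-directed-closed, where $\mu$ is the least uncountable regular
cardinal of $V[G_\al]$ with $\mu\geq\al$.
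\item[E.3] $V[G]=\bigcup_\al V[G_\al]$ satisfies ZFC, even with predicates
for $V$ and $G$. A Mahlo cardinal $\mu$ of $V$ remains inaccessible, and
$V_\mu^{V[G]}=V_\mu[G_\mu]$.
\end{description}

A poset is \emph{cone homogeneous} if any two conditions have extensions $p$
and $q$ such that the cones below $p$ and $q$ are isomorphic. We use the
following general theorem of Dobrinen and Friedman \cite{DF}; a short proof
is also given in \cite[\S2]{GM}.

\begin{description}
\item[E.4] A set-length reverse Easton iteration is cone homogeneous if each
iterand is forced to be cone homogeneous and is defined, in the extension by
the earlier stages, by a fixed formula from its index.
\end{description}

Recall also Silver's criterion \cite[\S9]{Cum}: if $j:M\to N$ is elementary,
$G$ is $R$-generic over $M$, $K$ is $j(R)$-generic over $N$ and
$j\img G\subseteq K$, then $j$ lifts to an elementary embedding
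$M[G]\to N[K]$. We shall only ever lift through initial segments of $P$. The
usual extender construction does the rest.

\begin{lemma}\label{Ult}
Work in a model $W$ of ZFC. Let $j$ be the union of a definable increasing
chain of elementary embeddings between inner models. Let
$\calX\subseteq\dom(j)$ be a non-empty set, linearly ordered by inclusion,
of non-empty transitive sets closed under pairing. Suppose that every
function from a member of $\calX$ to the ordinals lies in $\dom(j)$, and put
$A=\bigcup_{x\in\calX}j(x)$. Then there is an elementary $i:W\to W'$, with
$W'$ transitive and $A\subseteq W'$, such that for all ordinals $\xi$
\[
i(\xi)=\ot\{j(f)(a)\mid x\in\calX,\ f:x\to\xi,\ a\in j(x)\}.
\]
In particular, $i(\xi)=j(\xi)$ whenever $j(\xi)\subseteq A$.
\end{lemma}
\begin{proof}
All subsets of members of $\calX$ lie in $\dom(j)$. Consider the pairs
$(f,a)$ with $f\in W$, $\dom(f)=x\in\calX$ and $a\in j(x)$. Declare
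$(f,a)\in(g,b)$ when $(a,b)\in j(\{(u,v)\mid f(u)\in g(v)\})$, and likewise
for equality. \L o\'s's theorem holds as usual, so constant functions give
an elementary embedding $i$. On the ordinals of this ultrapower the map
$(f,a)\mapsto j(f)(a)$ is well defined and order preserving. This gives
well-foundedness and the formula for $i(\xi)$. If $f$ takes values in
$x\in\calX$, then $(f,b)$ is identified with $(\mathrm{id}_x,j(f)(b))$. So
by $\in$-induction, $(\mathrm{id}_x,a)$ represents $a$.
\end{proof}

\section{Basic definitions}

We use the same notions of morass and mangrove as \cite{BF}. A function
between ordinals is \emph{SLOOP} if it is strictly increasing, fixes $0$,
commutes with the successor operation and takes limits to limits. A pair of
ordinals $x=(\al,\nu)$ has \emph{level} $l(x)=\al$ and \emph{order}
$o(x)=\nu$. Trees may have many roots.

\begin{defn}
Let $\ka$ be regular and uncountable. A \emph{$(\ka,1)$-morass} consists of
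a set $\calS=\bigcup_{\al\leq\ka}\{\al\}\times w_\al$, with ordinals
$0<w_\al<\ka$ for $\al<\ka$ and $w_\ka=\ka^+$; a tree order $\prec$ on
$\calS$ along which levels strictly increase; and commuting maps
$\pi_{xy}:o(x)+1\to o(y)+1$ for $x\prec y$. Writing
$L(y)=\{l(x)\mid x\prec y\}$, the following must hold.
\begin{description}
\item[M.1] $\pi_{xy}$ is SLOOP and sends $o(x)$ to $o(y)$.
\item[M.2] If $x\prec y$, $\nu<o(x)$, $w=(l(x),\nu)$ and
$z=(l(y),\pi_{xy}(\nu))$, then $w\prec z$ and $\pi_{wz}\subseteq\pi_{xy}$.
\item[M.3] $L(y)$ is closed in $l(y)$.
\item[M.4] If $(l(y),o(y)+1)\in\calS$, then $L(y)$ is unbounded in $l(y)$.
\item[M.5] If $L(y)$ is unbounded in $l(y)$, then
$o(y)=\bigcup_{x\prec y}\pi_{xy}\img o(x)$.
\item[M.6] If $x\prec y$, $o(x)$ is a limit and
$z=(l(y),\sup\pi_{xy}\img o(x))$, then $x\prec z$, and $\pi_{xz}$ agrees
with $\pi_{xy}$ on $o(x)$.
\item[M.7] Let $x\prec y$, with $o(x)$ a limit and
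$o(y)=\sup\pi_{xy}\img o(x)$. If $l(x)<\al<l(y)$ and
$\al\in L((l(y),\pi_{xy}(\nu)))$ for all $\nu<o(x)$, then $\al\in L(y)$.
\end{description}
A level $\al<\ka$ is a \emph{mangal} if $\al\in L(y)$ whenever $x\prec y$
and $l(x)<\al<l(y)$. A \emph{$\ka$-mangrove} is a $(\ka,1)$-morass whose
mangals are unbounded in $\ka$.
\end{defn}

\section{Forcing mangroves to exist}

\subsection{Definitions}

Consider a tree order on a set $X$ of ordinals which is contained in the
usual order. Call it \emph{tight} if, whenever $I$ is an initial segment
(proper or not) of the set of predecessors of some point, the least element
of $X$ above all members of $I$ has exactly $I$ as its set of predecessors.
Here ``least'' and ``above'' refer to the usual order. A \emph{cofinal
branch} of a tree is a chain meeting every non-empty level. Such a chain is
closed downwards in the tree.

Given a colouring $\rho$ of $[X]^2$ by ordinals, write $\si<_\xi\tau$ if
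$\si<\tau$ and $\rho(\si,\tau)<\xi$, and put
\[
C_\xi(\tau)=\{\si\mid\si<_\xi\tau\},\qquad
B_\xi(\tau)=C_\xi(\tau)\cup\{\tau\},\qquad
|\tau|_\xi=\ot C_\xi(\tau).
\]
These sets increase continuously with $\xi$. Two coloured sets of ordinals
are \emph{copies} of one another if some bijection between them preserves
order and colours.

\begin{defn}
A \emph{frame} $p$ consists of a non-empty set of ordinals $X^p$, its
\emph{domain}, an ordinal $\ga^p>0$, its \emph{length}, and a colouring
$\rho^p:[X^p]^2\to\ga^p$, such that for every $\xi$:
\begin{description}
\item[F.1] $<_\xi$ is a tight tree order;
\item[F.2] if $|\si|_\xi=|\tau|_\xi$, then $B_\xi(\si)$ is a copy of
$B_\xi(\tau)$.
\end{description}
We put $q\leq p$ if $X^p\subseteq X^q$, $\ga^p\leq\ga^q$,
$\rho^p\subseteq\rho^q$, and $X^p$ is a cofinal branch of $<^q_{\ga^p}$.
\end{defn}

For $\xi\geq\ga^p$ the relation $<_\xi$ is the usual order, and both axioms
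are trivial. Thus a frame can always be extended just by increasing its
length. The definition of $\leq$ and F.2 give the following.

\begin{itemize}
\item[$(*)$] If $q\leq p$ and $\xi\leq\ga^p$, then
$B^q_\xi(\tau)=B^p_\xi(\tau)$ for $\tau\in X^p$, and every $B^q_\xi(\si)$
with $\si\in X^q$ is a copy of one of these sets.
\end{itemize}

If $r\leq q\leq p$, then $(*)$ for $r\leq q$ and $\xi=\ga^p$ shows that
$r\leq p$. So $\leq$ is a partial order. Being a frame and the relation
$\leq$ are absolute between transitive models. The restriction $p\restr\be$
of a frame to a non-empty initial segment $X^p\cap\be$ is a frame, and if
$p\leq q$ with $X^q\subseteq\be$, then $p\restr\be\leq q$.

\begin{lemma}\label{Union}
The coordinatewise union $u$ of a non-empty directed set $D$ of frames is a
frame extending every member of $D$.
\end{lemma}
\begin{proof}
Let $p\in D$ and $\xi\leq\ga^p$. Any finitely many points of $X^u$ lie in
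the domain of some $q\leq p$ in $D$, and for these points
$B^u_\xi=B^q_\xi$ by $(*)$. Each instance of F.1, of F.2, or of the
assertion $u\leq p$ concerns only finitely many such sets, and so is
inherited from some $q$. For $\xi\geq\ga^u$ there is nothing to check.
\end{proof}

\subsection{Substitution}

The colours below $\ga$ in a frame can be replaced without disturbing the
others.

\begin{lemma}[Substitution]\label{Subst}
Let $p$ be a frame of length $\ga$, and $q$ a frame of length at least $\ga$
such that the tree $<^q_\ga$ has height at most $\ot X^p$. For
$\tau\in X^q$, let $t(\tau)$ be the $|\tau|^q_\ga$-th element of $X^p$.
Obtain $q[p]$ from $q$ by giving each pair $\si<^q_\ga\tau$ the new colour
$\rho^p(t(\si),t(\tau))$. Then $q[p]$ is a frame, and has the same trees
$<_\xi$ as $q$ for $\xi\geq\ga$.
\end{lemma}
\begin{proof}
Let $\xi\geq\ga$. The tree $<_\xi$ is unchanged, since colours below $\ga$
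are replaced by colours below $\ga$. A bijection witnessing F.2 at $\xi$ in
$q$ preserves heights in $<_\ga$. It therefore preserves the values of $t$,
and hence the new colours.

Now let $\xi<\ga$, and work in $q[p]$. The map $t$ copies each
$B_\ga(\tau)$ onto an initial segment of $X^p$, and so copies $B_\xi(\tau)$
onto $B^p_\xi(t(\tau))$. Hence $<_\xi$ is a tree order and F.2 holds. For
tightness, let $I$ be an initial segment of $C_\xi(\tau)$, let $\si$ be the
least point above $I$, and put $J=C_\ga(\tau)\cap\si$. As $I$ is cofinal in
$J$, the point $\si$ is also least above $J$, so $C_\ga(\si)=J$ by tightness
of $<_\ga$. Thus $t(\si)$ is the least point of $X^p$ above $t\img J$, or
equivalently above $t\img I$. Tightness in $p$ gives
$C^p_\xi(t(\si))=t\img I$, and therefore $C_\xi(\si)=I$.
\end{proof}

\begin{lemma}\label{Extend}
Let $p$ be a frame with domain $X$ and length $\ga$.
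\begin{enumerate}
\item[(a)] For any set of ordinals $Y\supseteq X$ there is a $q\leq p$ with
domain $Y$ and length $\ga+1$. If $Y$ has a point above $X$, then $q$ can be
taken to use the colour $\ga$.
\item[(b)] Let $p'$ be a copy of $p$ with domain $X'$ and length $\ga$.
Suppose that $R=X\cap X'$ is an initial segment of both $X$ and $X'$, and
that $X\setminus R$ lies below $X'\setminus R$. Then $p$ and $p'$ have a
common extension with domain $Y=X\cup X'$ and length $\ga+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose we have a tight tree on $Y$ of height $\ot X$. Give comparable pairs
colour $0$ and other pairs colour $\ga$. This is a frame $r$ of length
$\ga+1$, and $r[p]$ extends the copy of $p$ on each cofinal branch of the
tree. So it suffices to find suitable trees.

For (a), let the set of predecessors of $\tau$ be empty if $\tau$ is above
$X$, and $X\cap\tau$ otherwise. Then $X$ is a cofinal branch. If $I$ is an
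initial segment of the predecessors of $\tau$ and $\si$ is least above $I$,
then $X\cap\si=I\neq X$, so the tree is tight.

For (b), take the tree whose maximal chains are $X$ and $X'$. Let $I$ be a
proper initial segment of one of them. If $I\subseteq X$, the least point of
$Y$ above $I$ is the next point of $X$. Otherwise it is the next point of
$X'$. In both cases its set of predecessors is $I$.
\end{proof}

The next lemma will give the chain condition, and will also let us build
generics by hand in Section~\ref{LCs}.

\begin{lemma}\label{Reflect}
Let $p$ be a frame, $\be$ an ordinal and $\mu=\ot(X^p\setminus\be)$. Suppose
that $X^p\cap\be\subseteq\al$ and $\al+\mu\leq\be$, and let $\bar p$ be the
copy of $p$ on $(X^p\cap\be)\cup[\al,\al+\mu)$. If $q\leq\bar p$ and
$X^q\subseteq\be$, then $p$ and $q$ have a common extension with length
$\ga^q+1$ and domain $X^p\cup X^q\cup Z$. Here $Z$ may be any set above
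$\be$ and $X^p$ with the order type of $X^q\setminus(\al+\mu)$.
\end{lemma}
\begin{proof}
Move $q$ by the increasing map that fixes $X^q\cap\al$, takes
$[\al,\al+\mu)$ onto $X^p\setminus\be$, and takes the rest of $X^q$ onto
$Z$. This map carries $\bar p$ to $p$, so the resulting copy $q'$ of $q$
extends $p$. Apply Lemma~\ref{Extend}(b) to $q$ and $q'$.
\end{proof}

\subsection{The forcing and its effect on cardinals}

\begin{defn}
For $\ka$ regular and uncountable, $\Q(\ka,\be)$ is the poset of frames $p$
with $X^p\subseteq\be$, $|X^p|<\ka$ and $\ga^p<\ka$, with a greatest element
adjoined. We put $\Theta_\ka=(2^{<\ka})^+$ and $\Q_\ka=\Q(\ka,\Theta_\ka)$.
A \emph{full $\ka$-frame} is a frame with domain $\ka^+$ and length $\ka$ in
which each tree $<_\xi$, $\xi<\ka$, has height less than $\ka$.
\end{defn}

\begin{prop}\label{cc}
The poset $\Q_\ka$ is $\ka$-directed-closed. If $\be<\Theta_\ka$ has
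cofinality $\ka$, then $\Q(\ka,\be)$ is a complete suborder of $\Q_\ka$.
Every maximal antichain of $\Q_\ka$ is a maximal antichain of one of these
suborders, so $\Q_\ka$ is $\Theta_\ka$-cc.
\end{prop}
\begin{proof}
Closure follows from Lemma~\ref{Union}. Let $\cf(\be)=\ka$. Conditions of
$\Q(\ka,\be)$ with a common extension $r$ also have the common extension
$r\restr\be$. For any $p\in\Q_\ka$, Lemma~\ref{Reflect} provides
$\bar p\in\Q(\ka,\be)$, all of whose extensions in $\Q(\ka,\be)$ are
compatible with $p$. So the suborder is complete.

Let $A$ be a maximal antichain. For $\be<\Theta_\ka$ we have
$|\Q(\ka,\be)|\leq(2^{<\ka})^{<\ka}=2^{<\ka}$. Closing off in $\ka$ steps,
we find $\be<\Theta_\ka$ of cofinality $\ka$ such that $A\cap\Q(\ka,\be)$ is
maximal in $\Q(\ka,\be)$. By completeness it is maximal in $\Q_\ka$, and so
equals $A$.
\end{proof}

\begin{prop}\label{Generic}
Forcing with $\Q_\ka$ makes $\Theta_\ka$ the successor of $\ka$, forces
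$2^{<\ka}=\ka$, and adds a full $\ka$-frame.
\end{prop}
\begin{proof}
Let $u$ be the union of the generic filter. By Lemmas~\ref{Union} and
\ref{Extend}(a) it is a frame with domain $\Theta_\ka$ and length $\ka$. If
$p$ is in the filter and $\xi\leq\ga^p$, then $<^u_\xi$ has height at most
$\ot X^p<\ka$.

Given $p$ and $x\subseteq\zeta<\ka$, build a descending sequence of
conditions of lengths $\ga^p+\nu$, for $\nu\leq\zeta$, starting from $p$ and
taking unions at limits. At step $\nu$, use Lemma~\ref{Extend}(a) to
introduce the colour $\ga^p+\nu$ if $\nu\in x$, and merely increase the
length otherwise. By $(*)$, an omitted colour never appears later. So the
last condition forces
\[
x=\{\nu<\zeta\mid\ga^p+\nu\text{ is in the range of }\rho^u\}.
\]
By density every bounded subset of $\ka$ in the ground model has such a
description, and by closure there are no new ones. Hence the old $2^{<\ka}$
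acquires cardinality $\ka$, and $2^{<\ka}=\ka$ in the extension. The chain
condition preserves $\Theta_\ka$.
\end{proof}

\subsection{A mangrove from a frame}

This subsection involves no forcing, and is the only place where the morass
axioms appear.

\begin{thm}\label{Mangrove}
If there is a full $\ka$-frame, then there is a $\ka$-mangrove.
\end{thm}
\begin{proof}
We first make an adjustment for the sake of M.1. Replace each point $\tau$
by the block $[\omega(1+\tau),\omega(1+\tau)+\omega)$, and add the initial
block $[0,\omega)$. Pairs that lie within a block or meet the initial block
get colour $0$. Other pairs get the colour of the corresponding pair of old
points. For $\xi\geq1$, the new $\xi$-predecessors of $\omega(1+\tau)+n$ are
the initial block, the blocks of members of $C_\xi(\tau)$, and the $n$
earlier points of its own block. Its height is thus
$\omega(1+|\tau|_\xi)+n$, and the tree property and F.2 persist. Tightness
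is clear for an initial segment that ends inside a block, and is inherited
from the old frame for one made of whole blocks. So we again have a full
$\ka$-frame, and now the increasing enumeration
\[
e_{\xi\tau}:|\tau|_\xi+1\to B_\xi(\tau)
\]
is SLOOP for $1\leq\xi\leq\ka$. We work with this frame from now on. Let
$\theta_\xi$ be the height of $<_\xi$, so that $\theta_\ka=\ka^+$.

Define a continuous sequence by $\la_0=0$ and
$\la_{\xi+1}=\la_\xi+\omega^{\theta_{\xi+1}}$, using ordinal
exponentiation. Then $\la_\ka=\ka$. Call the $\la_\xi$ with
$1\leq\xi\leq\ka$ the \emph{main} levels. For $\al\leq\ka$, let $h(\al)$ be
the least $\xi\geq1$ with $\al\leq\la_\xi$. Let $d(0)=0$, and for $\al>0$
let $d(\al)$ be the greatest $\nu$ such that $\al$ has the form
$\omega^\nu\cdot\zeta$. Put
\[
\calS=\{(\al,\nu)\mid\al\leq\ka,\ \nu<\theta_{h(\al)},\text{ and either
$\al$ is main or }\nu\leq d(\al)\}.
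\]
This set has the required shape. It is covered by the \emph{threads}
\[
b_\tau=\calS\cap\{(\al,|\tau|_{h(\al)})\mid\al\leq\ka\},\qquad\tau<\ka^+.
\]
Let $x\prec y$ if $l(x)<l(y)$ and $x,y$ lie on a common thread $b_\tau$, and
in that case let
\[
\pi_{xy}=e_{\eta\tau}^{-1}\circ e_{\xi\tau},\qquad
\text{where }\xi=h(l(x))\text{ and }\eta=h(l(y)).
\]
By F.2, two threads through $y$ agree below $y$ and give the same maps
there. So $\prec$ is a tree order, and the maps are well defined and
commute. Every thread meets every main level, so the main levels below $\ka$
are mangals. In checking the axioms we keep the notation $\tau,\xi,\eta$
just introduced.

\emph{M.1.} Both $e_{\xi\tau}$ and $e_{\eta\tau}$ are SLOOP and have last
value $\tau$.

\emph{M.2.} Let $\si=e_{\xi\tau}(\nu)$. Then $e_{\xi\si}$ and $e_{\eta\si}$
are initial segments of $e_{\xi\tau}$ and $e_{\eta\tau}$. So $w$ and $z$ lie
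on $b_\si$, and $\pi_{wz}\subseteq\pi_{xy}$.

\emph{M.3.} Let $\al$ be a limit of levels met by $b_\tau$. If $\al$ is main
then $b_\tau$ meets it. Otherwise $h$ is constant near $\al$, so $\al$ is a
limit of multiples of $\omega^\nu$, where $\nu=|\tau|_{h(\al)}$. Hence
$\nu\leq d(\al)$, and again $b_\tau$ meets level $\al$.

\emph{M.4 and M.5.} If $\eta$ is a limit, then $l(y)=\la_\eta$ is a limit of
main levels, and $C_\eta(\tau)=\bigcup_{\zeta<\eta}C_\zeta(\tau)$. This
gives both axioms. Otherwise $h$ is constant on an interval ending at
$l(y)$. The hypothesis of M.4 then makes $l(y)$ a non-zero multiple of
$\omega^{o(y)+1}$, and so a limit of multiples of $\omega^{o(y)}$.
Those in the interval belong to $L(y)$. As for M.5, it is trivial if
$o(y)=0$. If $o(y)>0$ then $l(y)$ is a limit, so the hypothesis gives an
$x\prec y$ with level in the interval, and $\pi_{xy}$ is the identity.

\emph{M.6.} Let $\si=\sup C_\xi(\tau)$. By tightness,
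$C_\xi(\si)=C_\xi(\tau)$ and $C_\eta(\si)=C_\eta(\tau)\cap\si$. The latter
set has order type $o(z)$. So $x$ and $z$ lie on $b_\si$, and the two maps
agree on $o(x)$.

\emph{M.7.} We may assume that $\al$ is not main. Let $\zeta=h(\al)$, so
that $\xi\leq\zeta\leq\eta$. The hypotheses say that $C_\xi(\tau)$ has no
last element and is cofinal in $C_\eta(\tau)$, and that $b_\si$ meets level
$\al$ for each $\si\in C_\xi(\tau)$. Thus $C_\xi(\tau)$ is also cofinal in
$C_\zeta(\tau)$, and
\[
|\tau|_\zeta=\sup\{|\si|_\zeta\mid\si\in C_\xi(\tau)\}\leq d(\al).
\]
So $b_\tau$ meets level $\al$.
\end{proof}

\section{Homogeneity}

To preserve many large cardinals at once, we must be able to put a master
condition into a generic without changing the extension. As in \cite{BF}
this is done by exchanging lower parts of conditions, which for frames is
just substitution again.

\begin{thm}\label{Homog}
The poset $\Q_\ka$ is cone homogeneous.
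\end{thm}
\begin{proof}
By Lemma~\ref{Extend}(a), and then increasing lengths, any two conditions
have extensions $p$ and $q$ with the same domain and the same length $\ga$.
If $r\leq p$, then $r[q]\leq q$, and $r[q][p]=r$ by F.2. If
$s\leq r\leq p$, then the map $t$ for $s$ extends that for $r$, by $(*)$,
and substitution leaves the tree $<^s_{\ga^r}$ alone. Hence
$s[q]\leq r[q]$. By symmetry, $r\mapsto r[q]$ is an isomorphism between the
cones below $p$ and $q$.
\end{proof}

\section{Preserving large cardinals}\label{LCs}

\begin{defn}
Let $P$ be the reverse Easton iteration of length $\mathrm{Ord}$ which at
stage $\al$ forces with $\Q_\al$ if $\al$ is regular and uncountable in
$V[G_\al]$, and is trivial otherwise.
\end{defn}

For the rest of the article $V$ is any model of ZFC, $G$ is any $P$-generic
over $V$, and $W=V[G]$. We write $G(\al)$ for the generic at stage $\al$.
Facts E.1--E.4 apply to $P$.

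\begin{thm}\label{Global}
In $W$ the GCH holds, and there is a $\ka$-mangrove for every uncountable
regular $\ka$. If $V$ satisfies the GCH, then $V$ and $W$ have the same
cofinalities.
\end{thm}
\begin{proof}
If $\ka$ is regular and uncountable in $W$, then it is so in $V[G_\ka]$. By
Proposition~\ref{Generic}, $V[G_{\ka+1}]$ satisfies $2^{<\ka}=\ka$ and has a
full $\ka$-frame. The remaining forcing is $\ka^+$-closed, so the same is
true of $W$. This gives the GCH, and Theorem~\ref{Mangrove} gives the
mangroves.

Now assume the GCH in $V$. By induction on uncountable regular $\mu$, the
poset $P_\mu$ has a dense subset of size at most $\mu$ and forces
$2^{<\mu}\leq\mu$, whence $P_{\mu+1}$ is $\mu^+$-cc and has a dense subset
of size at most $\mu^+$. The induction is the usual count of nice names,
except when $\mu=\eta^+$ with $\eta$ singular. In that case the inverse
limit has a dense subset of size at most $2^\eta=\mu$. In the extension
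$\eta$ has $\eta$ bounded subsets, so each subset of $\eta$ is coded by a
function from $\cf^V(\eta)$ to $\eta$. These functions all lie in
$V[G_{\cf(\eta)+1}]$, so there are at most $\mu$ of them.

If some cofinality changed, a regular cardinal $\nu$ of $V$ would have
cofinality $\mu<\nu$ in $W$. By E.2, $\mu$ would be uncountable and a
cofinal map would lie in $V[G_{\mu+1}]$, contradicting the $\mu^+$-cc.
\end{proof}

Homogeneity enters only through the next lemma.

\begin{lemma}\label{Master}
Suppose that in $V[G_\al]$, $Y$ is a directed subset of $P_{\al,\be}$ with
$|Y|<\al$. Then there is a $P_{\al,\be}$-generic $L\supseteq Y$ over
$V[G_\al]$ with $V[G_\al][L]=V[G_\be]$.
\end{lemma}
\begin{proof}
By E.2, $Y$ has a lower bound $m$. By Theorem~\ref{Homog} and E.4, the
conditions whose cone is isomorphic to the cone below some extension of $m$
are dense. Choose one in the generic given by $G$, and transfer that generic
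along the isomorphism.
\end{proof}

\begin{thm}\label{nSuper}
For $2\leq n\leq\omega$, every $n$-superstrong cardinal of $V$ is
$n$-superstrong in $W$.
\end{thm}
\begin{proof}
Let $j:V\to M$ witness that $\ka$ is $n$-superstrong, and put
$\ka_k=j^k(\ka)$. Let $\de=\ka_{n-1}$ if $n$ is finite, and
$\de=\ka_\omega$ otherwise. Since $V_{\ka_n}\subseteq M$, induction shows
that each $\ka_k$ with $k<n$ is a Mahlo limit of Mahlo cardinals. Also, if
$\mu<\de$ is Mahlo then so is $j(\mu)$. By E.1, $j(P_\al)=P_{j(\al)}$ for
$\al<\de$. For finite $n$ we have
$j(P_\de)=\bigcup_{\al<j(\de)}P_\al\subseteq P_{j(\de)}$.

Let $\al$ run through those terms of the sequence
\[
\ka_0,\quad\ka_0+1,\quad\ka_1,\quad\ka_1+1,\quad\ka_2,\quad\dots
\]
that are at most $\de$. In $W$ we choose $P_{j(\al)}$-generics $K_{j(\al)}$
over $V$, each extending the previous one, such that
\[
j\img G_\al\subseteq K_{j(\al)}\qquad\text{and}\qquad
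V[K_{j(\al)}]=V[G_{j(\al)}].
\]
Since $j$ fixes $P_\ka$ pointwise, we can start with
$K_{j(\ka)}=G_{j(\ka)}$. Suppose $K_{j(\al)}$ is given and $\be$ is the next
term. Both $\be$ and $|P_\be|$ are less than $j(\al)$. So
$j\img G_\be\in V[K_{j(\al)}]$, and for $p\in G_\be$ we have
$j(p)\restr j(\al)\in K_{j(\al)}$. The remaining parts of these conditions
$j(p)$, interpreted by $K_{j(\al)}$, therefore form a directed subset of
$P_{j(\al),j(\be)}$ of size less than $j(\al)$. This poset depends only on
the model $V[K_{j(\al)}]=V[G_{j(\al)}]$. Take $L$ from Lemma~\ref{Master},
and put $K_{j(\be)}=K_{j(\al)}*L$.

Restricting these generics gives an increasing chain of lifts
$j:V[G_\mu]\to M[K_{j(\mu)}]$, for $\mu<\de$ Mahlo in $V$. By E.3,
\[
j(V_\mu^W)=V_{j(\mu)}[K_{j(\mu)}]=V^W_{j(\mu)}.
\]
By E.2, Lemma~\ref{Ult} applies to this chain, with $\calX$ the set of these
$V^W_\mu$. Putting $\theta=\sup j\img\de$, we get $i:W\to W'$ with
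$V^W_\theta\subseteq W'$ and $i\restr\de=j\restr\de$. If $n=\omega$, then
$i^\omega(\ka)=\de=\theta$. If $n$ is finite, then every function from a
member of $\calX$ to $\de$ is bounded, so $i^n(\ka)=i(\de)=\theta$.
\end{proof}

For 1-superstrong and hyperstrong cardinals, $M$ need not compute the last
relevant iterand correctly. Indeed, in the first case $j(\ka)$ may be
singular. We build that generic by hand, using frames of $W$ whose initial
segments lie in the target model.

\begin{lemma}\label{Top}
Let $j:V[G_\de]\to N$ be elementary and definable in $W$, and let
$\la=j(\de)$. Suppose the following hold in $W$.
\begin{enumerate}
\item[(i)] $\de$ is regular and uncountable, $\la$ is a cardinal above
$\de^+$, $\cf(\la)>\de$, and $H_\la\subseteq N$.
\item[(ii)] Every element of $N$ is $j(f)(a)$ for some $f\in V[G_\de]$ with
domain $H_\de$ and some $a\in H_\la$.
\end{enumerate}
Then in $W$ there is an elementary $i:W\to W'$ with $H_\la\subseteq W'$ that
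agrees with $j$ on $\de+1$.
\end{lemma}
\begin{proof}
We work in $W$. Let $\Q$ and $\Theta$ be the $\Q_\de$ and $\Theta_\de$ of
$V[G_\de]$, so that $\Theta=\de^+$, and let $\Omega=j(\Theta)$. Note that
$H_\de$ is the same in $V[G_\de]$ and $W$, and that $j(H_\de)=H_\la$. Since
$|H_\de|<\Theta$, (ii) implies that $j\img\Theta$ is cofinal in $\Omega$.

Call a set of ordinals \emph{small} if it lies in $N$ and has order type
less than $\la$.
\begin{itemize}
\item[$(\dagger)$] For $\be<\Omega$, a union of fewer than $\cf(\la)$ small
subsets of $\be$ is small.
\end{itemize}
Indeed, $N$ has an injection of $\be$ into $H_\la$. It takes small sets to
elements of $H_\la$, as $\la$ is regular in $N$, and the union of these
images is in $H_\la\subseteq N$.

Call a frame $p$ \emph{good} if $\ga^p<\la$, $|X^p|<\la$, and
$X^p\cap\be\in N$ for all $\be<\Omega$. A good frame is a copy of one in
$H_\la$, so any copy of it or of an initial segment of it lies in $N$ as
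soon as its domain does. By $(\dagger)$, the union of a descending sequence
of fewer than $\cf(\la)$ good frames is good.

Let $m$ be the union of the directed set $j\img G(\de)$. It is a union of
$\de^+$ frames whose lengths and order types are bounded by
$\sup j\img\de<\la$. For $\al<\Theta$, the set $X^m\cap j(\al)$ is the union
of the small sets $j(X^p\cap\al)$ for $p\in G(\de)$, and there are at most
$\de$ of these. So $m$ is good.

We claim that if $p$ is good and $D\in N$ is dense open in $j(\Q)$, then
some good frame extends both $p$ and a member of $D$. Apply
Proposition~\ref{cc} in $N$ to a maximal antichain contained in $D$. This
gives $\be<\Omega$, of cofinality $\la$ in $N$, such that
$D\cap\Q(\la,\be)^N$ is dense in $\Q(\la,\be)^N$. The small set
$X^p\cap\be$ is bounded in $\be$, so we can form the frame $\bar p$ of
Lemma~\ref{Reflect}, and it lies in $\Q(\la,\be)^N$. Extend it there to some
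$q\in D$, and apply that lemma with $Z$ above $\Omega$. The resulting common
extension of $p$ and $q$ is good, proving the claim.

By the GCH, $H_\la$ is the union of a family of $\cf(\la)$ of its own
elements. Let $z$ be in this family, and let $f\in V[G_\de]$ map $H_\de$ to
maximal antichains of $\Q$. As $j(\Q)$ is $\la$-closed in $N$, the set
\[
D_{f,z}=\{q\in j(\Q)\mid\text{for all $a\in z$, $q$ extends a member of }
j(f)(a)\}\in N
\]
is dense open. By the chain condition and the GCH there are at most $\de^+$
such $f$, and hence at most $\cf(\la)$ sets $D_{f,z}$. Starting from $m$ and
taking unions at limits, use the claim to build a descending
$\cf(\la)$-sequence of good frames which passes below a member of each
$D_{f,z}$.

Let $g$ be the set of conditions of $j(\Q)$ that are extended by a term of
this sequence. It is upward closed, and by (ii) it meets every maximal
antichain in $N$. Any two of its members are extended by a single term $p$,
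and hence by $p\restr\be\in j(\Q)$ for large enough $\be<\Omega$. An upward
closed, pairwise compatible set meeting every maximal antichain is a generic
filter. Since $j\img G(\de)\subseteq g$, we can lift $j$ to
$V[G_{\de+1}]\to N[g]$. The remaining forcing is $\de^+$-closed, so
Lemma~\ref{Ult} applies with $\calX=\{H_\de\}$ and gives $i$.
\end{proof}

\begin{thm}\label{SuperHyper}
Every 1-superstrong cardinal of $V$ is 1-superstrong in $W$, and every
hyperstrong cardinal of $V$ is hyperstrong in $W$.
\end{thm}
\begin{proof}
Let $j:V\to M$ witness that $\ka$ is 1-superstrong. We first normalise $j$
as in \cite[\S3]{Perl}. Let $\la=\sup\{j(f)(\ka)\mid f:\ka\to\ka\}$. Any
$\ka$ such functions are eventually strictly dominated by a single one, so
$\cf(\la)>\ka$. The elementary hull
$\{j(f)(a)\mid\dom(f)=V_\ka,\ a\in V_\la\}$ meets $j(\ka)$ in exactly $\la$.
For if $f:V_\ka\to\ka$ and $a\in V_{j(f')(\ka)}$ with $f':\ka\to\ka$, then
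$j(f)(a)\leq j(f'')(\ka)$, where $f''(\al)=\sup f\img V_{f'(\al)}$.
Collapsing the hull, we may assume that it is all of $M$ and that
$j(\ka)=\la$.

Now $j(P_\ka)=\bigcup_{\al<\la}P_\al$ is $\la$-cc in $M$, so each of its
maximal antichains in $M$ is a maximal antichain of some $P_\al$. Hence
$K=G\cap j(P_\ka)$ is generic over $M$, and $j$ lifts to
$V[G_\ka]\to N=M[K]$. As $\la$ is a limit of Mahlo cardinals, E.3 shows that
it is a limit cardinal of $W$ and that $H^W_\la\subseteq N$. Its cofinality
remains above $\ka$, because $P_{\ka+1}$ is $\ka^+$-cc and the remaining
forcing is $\ka^+$-closed. Evaluating names transfers the description of $M$
as a hull to $N$. So Lemma~\ref{Top} applies with $\de=\ka$, and $\ka$ is
1-superstrong in $W$.

Next let $j:V\to M$ witness that $\ka$ is hyperstrong, and put $\la=j(\ka)$.
Then $\la$ is Mahlo and $j(\ka^+)=\la^+$. Passing to a hull, we may assume
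that $M=\{j(f)(a)\mid\dom(f)=H_{\ka^+},\ a\in H_{\la^+}\}$. Lift $j$ to
$V[G_\ka]\to M[G_\la]$. The models $M[G_\la]$ and $V[G_\la]$ have the same
$H_{\la^+}$, so $j(\Q_\ka)=\Q_\la$. In $V[G_\la]$ the directed set
$j\img G(\ka)$ has size $\ka^+<\la$. By Lemma~\ref{Master} it is contained
in a $\Q_\la$-generic $g$ with $V[G_\la][g]=V[G_{\la+1}]$, and $j$ lifts to
\[
V[G_{\ka^+}]=V[G_{\ka+1}]\longrightarrow N=M[G_\la][g].
\]
The cardinals $\ka^+$ and $\la^+$ are preserved in $W$. By E.2 and the
$\la^+$-cc, every subset of $\la$ in $W$ has a $\Q_\la$-name in the common
$H_{\la^+}$ of $V[G_\la]$ and $M[G_\la]$. Hence $H^W_{\la^+}\subseteq N$. So
Lemma~\ref{Top} applies with $\ka^+$ and $\la^+$ in place of $\de$ and
$\la$, and $\ka$ is hyperstrong in $W$.
\end{proof}

\section{1-extendible cardinals}

Here $\Q_\ka$ is a proper class of the domain of the embedding, so we must
check that its forcing relation is definable. The complete suborders of
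Proposition~\ref{cc} reduce this to set forcing.

\begin{thm}\label{OneExt}
Every 1-extendible cardinal of $V$ is 1-extendible in $W$.
\end{thm}
\begin{proof}
Let $j:H_{\ka^+}\to H_{\la^+}$ have critical point $\ka$. Both $\ka$ and
$\la=j(\ka)$ are Mahlo, $P_\ka\in H_{\ka^+}$, and $j(P_\ka)=P_\la$. So $j$
lifts to an embedding of $A=H_{\ka^+}[G_\ka]$ into $B=H_{\la^+}[G_\la]$.
These are the $H_{\ka^+}$ of $V[G_\ka]$ and the $H_{\la^+}$ of $V[G_\la]$.

The poset $\Q_\ka=\Q(\ka,\ka^+)$ is definable in $A$, and its complete
suborders $\Q(\ka,\be)$, for $\be<\ka^+$ of cofinality $\ka$, are elements
of $A$. Every $\Q_\ka$-name in $A$ is a name for one of them, and by
Proposition~\ref{cc} so is every nice name for a subset of $\ka$. Hence
$H^W_{\ka^+}=A[G(\ka)]$. Moreover, whether $p$ forces an atomic formula can
be computed in any of these suborders that accommodates $p$ and the names
involved. The atomic forcing relation is therefore definable in $A$. The
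usual clauses, with quantifiers ranging over names in $A$, extend
definability and the truth lemma to each formula about $A[G(\ka)]$. The same
definitions work for $\Q_\la$ over $B$.

By Lemma~\ref{Master}, choose a $\Q_\la$-generic $g\supseteq j\img G(\ka)$
with $V[G_\la][g]=V[G_{\la+1}]$. If $A[G(\ka)]$ satisfies
$\varphi(\dot x_{G(\ka)})$, then some $p\in G(\ka)$ forces
$\varphi(\dot x)$, and so $j(p)\in g$ forces $\varphi(j(\dot x))$. Thus
$\dot x_{G(\ka)}\mapsto j(\dot x)_g$ is a well-defined elementary embedding
of $H^W_{\ka^+}$ into $B[g]=H^W_{\la^+}$. It extends $j$ and belongs to $W$.
\end{proof}

As $G$ was arbitrary, Theorems~\ref{Global}, \ref{nSuper}, \ref{SuperHyper}
and \ref{OneExt} together prove the result of Brooke-Taylor and Friedman.

\begin{thm}\label{Main}
Let $V$ be a model of ZFC and let $G$ be $P$-generic over $V$. Then $V[G]$
satisfies ZFC and the GCH, and has a $\ka$-mangrove, hence a
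$(\ka,1)$-morass, for every uncountable regular $\ka$. Every cardinal that
is $n$-superstrong $(1\leq n\leq\omega)$, hyperstrong or 1-extendible in $V$
has the same property in $V[G]$. If $V$ satisfies the GCH, then all
cardinals and cofinalities are preserved.
\end{thm}

\begin{thebibliography}{99}

\bibitem{Bau}
J.~E. Baumgartner, \emph{Iterated forcing}, in Surveys in Set Theory, London
Math. Soc. Lecture Note Ser. 87, Cambridge University Press, 1983, 1--59.

\bibitem{BF}
A.~D. Brooke-Taylor and S.-D. Friedman, \emph{Large cardinals and gap-1
morasses}, Ann. Pure Appl. Logic 159 (2009), 71--99; arXiv:0801.1912.

\bibitem{Cum}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in Handbook
of Set Theory, Springer, 2010, 775--883.

\bibitem{DF}
N.~Dobrinen and S.-D. Friedman, \emph{Homogeneous iteration and measure one
covering relative to HOD}, Arch. Math. Logic 47 (2008), 711--718.

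\bibitem{F:FSCF}
S.-D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

\bibitem{F:LCL}
S.-D. Friedman, \emph{Large cardinals and $L$-like universes}, in Set
Theory: Recent Trends and Applications, Quaderni di Matematica 17, 2006,
93--110.

\bibitem{GM}
M.~Gitik and C.~Merimovich, \emph{Some applications of supercompact extender
based forcings to HOD}, arXiv:1608.00356.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kosz}
P.~Koszmider, \emph{On constructions with 2-cardinals}, arXiv:1405.1193.

\bibitem{Morgan}
C.~Morgan, \emph{Morasses, square and forcing axioms}, Ann. Pure Appl. Logic
80 (1996), 139--163.

\bibitem{Perl}
N.~L. Perlmutter, \emph{The large cardinals between supercompact and
almost-huge}, arXiv:1307.7387.

\bibitem{Tod}
S.~Todor\v{c}evi\'c, \emph{Walks on Ordinals and Their Characteristics},
Birkh\"auser, 2007.

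\bibitem{Vell:MDF}
D.~J. Velleman, \emph{Morasses, diamond, and forcing}, Ann. Math. Logic 23
(1982), 199--281.

\bibitem{Vell:SiM}
D.~J. Velleman, \emph{Simplified morasses}, J. Symbolic Logic 49 (1984),
257--271.

\end{thebibliography}

\end{document}
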